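# The isoperimetric inequality for hyperbolic simplices, and Bezdek's conjectures on lenses and spindles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension, the regular simplex has the least surface area among hyperbolic simplices of given volume. L. Fejes Tóth proved the three-dimensional case in 1963. We also prove K. Bezdek's two conjectures on the intrinsic volumes of intersections of congruent balls. Both proofs start from the radial comparison method of Drach and Tatarko.

## 1. Introduction

Let $\mathbb H^n$ be hyperbolic space of curvature $-1$. Simplices are compact and nondegenerate, and $|X|$ is the volume of $X$ in its own dimension.

**Theorem 1.** *Let $n\ge2$. Let $P\subset\mathbb H^n$ be a simplex and $\Sigma$ a regular simplex with $|P|=|\Sigma|$. Then $|\partial P|\ge|\partial\Sigma|$, with equality only if $P$ is regular.*

The case $n=2$ is classical, and $n=3$ is due to Fejes Tóth [FT1]. Böhm [Bö] took up the problem in spaces of constant curvature and arbitrary dimension. As Akopyan and Karasev [AK] point out for the sphere, his result is local. To my knowledge, Theorem 1 is new for every $n\ge4$. Its spherical analogue, conjectured in [AK], is not proved here.

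Regular hyperbolic simplices are known to have the largest volume overall when ideal [HM], the largest volume for given circumradius [Pe], and the least volume for given inradius [BL]. Jin, Li, Tan and Wang [JLTW] recently extended the last result to all radial measures. At fixed inradius such comparisons bound both volume and surface area from below, so they do not compare one with the other.

Our second result is Euclidean. A *ball-body* is a convex body in $\mathbb R^n$ that is an intersection of unit balls. A *lens* is an intersection of two unit balls. A *spindle* is the intersection of all unit balls containing two given points. Let $V_j$ be the $j$-th intrinsic volume.

**Theorem 2.** *Let $K\subset\mathbb R^n$, $n\ge2$, be a ball-body and let $1\le j\le n$.*

*(a) If $L$ is a lens with the same inradius as $K$, then $V_j(K)\le V_j(L)$.*

*(b) If $Z$ is a spindle with the same circumradius as $K$, then $V_j(K)\ge V_j(Z)$.*

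*Equality holds only if $K$ is a lens, respectively a spindle.*

These are Conjectures 5 and 10 of Bezdek [Be], who proved the case $j=n$. Drach and Tatarko proved (a) for $j=n-1$ [DT2]. In [DT3] they proved (a) and (b) for $j=1$, and (a) for all $j$ under a symmetry assumption. The remaining cases are new.

**Method.** The solution of Borisenko's conjecture in [DT1] has three steps.

1. Write volume and area as integrals of radial profiles about the incentre, and compare the underlying distribution with that of the model.
2. For each inradius $s$, build an auxiliary object satisfying the constraint (there, a truncated lens). Compare the body with it using a multiplier taken from a monotone ratio of derivatives of the two profiles.
3. Show that the resulting bound is monotone in $s$.

Section 3 follows this scheme for $n\ge5$. The auxiliary object is a regular simplex whose missing volume is placed on one concentric sphere. The comparison of distributions comes from an averaging argument of Haagerup and Munkholm [HM]. For $n=4$ the available multiplier is too small, and Sections 4 and 5 give a separate argument. Section 6 proves Theorem 2 by applying step 1 to projections.

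**Facts used.** Let $v_k$ be the volume of the regular ideal $k$-simplex, so $v_2=\pi$ and $v_3=1.0149\ldots$ By [HM], every compact $k$-simplex has volume less than $v_k$, and
$$v_{k+1}/v_k\ge (k-1)/k^2\qquad(k\ge2).\tag{1}$$
In particular, the simplex $\Sigma$ in Theorem 1 always exists. We also use the classical fact that the regular Euclidean simplex uniquely minimizes volume for given inradius.

## 2. Radial formulas

Write $\langle f\rangle_X$ for the mean of $f$ over $X$, and put $u_p=\cosh d(\cdot,p)$. In the hyperboloid model, $u_p(x)$ is linear in each of $x$ and $p$. On $\mathbb H^k$ we have $\Delta u_p=ku_p$.

Let $p$ lie in a $k$-simplex $P$ whose facet hyperplanes are at distances $h_i$ from $p$. The outer normal derivative of $u_p$ on the facet $F_i$ is the constant $\sinh h_i$. Hence
$$k\int_Pu_p=\sum_i\sinh h_i\,|F_i|.\tag{2}$$

Let $P\subset\mathbb H^n$ have incentre $o$ and inradius $r$, and put $I(P)=\int_Pu_o$. Its inscribed ball touches every facet. In the Klein model centred at $o$,
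$$|P|=\int_P(1-\|x\|^2)^{-\frac{n+1}2}dx,\qquad I(P)=\int_P(1-\|x\|^2)^{-\frac{n+2}2}dx,\qquad |\partial P|=\frac{nI(P)}{\sinh r}.\tag{3}$$

Let $S\subset\mathbb R^n$ be a regular Euclidean simplex with centre $0$ and circumradius $1$. The regular hyperbolic simplex of inradius $s$ is $\Sigma_s=(n\tanh s)S$, where $\tanh s<1/n$. Put
$$V(s)=|\Sigma_s|,\qquad A(s)=|\partial\Sigma_s|,\qquad I(s)=I(\Sigma_s),\qquad H(s)=A'(s)/V'(s).$$

**Lemma 3.** *In the Klein model centred at $o$, write $P=c+\Lambda S$ with $\Lambda$ linear. Put $\lambda=|\det\Lambda|^{1/n}$ and $b=(\operatorname{tr}\Lambda^{T}\Lambda/n)^{1/2}$. Then $\|c\|^2+b^2<1$ and $n\tanh r\le\lambda\le b$. For every convex $\phi$ on $(0,1]$,*
$$\int_P\phi(1-\|x\|^2)\,dx\ge\lambda^n\int_S\phi(1-\|c\|^2-b^2\|y\|^2)\,dy.\tag{4}$$
*If $P$ is not regular, then*
$$n\tanh r<\lambda,\qquad |P|>V(r),\qquad|\partial P|>A(r).\tag{5}$$

*Proof.* The symmetry group of $S$ acts irreducibly. So the average of $\|c+\Lambda gy\|^2$ over its elements $g$ is $\|c\|^2+b^2\|y\|^2$. Taking $y$ to be a vertex gives $\|c\|^2+b^2<1$. Substituting $x=c+\Lambda gy$ and applying Jensen's inequality to this average gives (4).

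The bound $\lambda\le b$ is the AM–GM inequality. The Euclidean inradius of $P$ is $\tanh r$, so $n\tanh r\le\lambda$, with equality only if $P$ is regular and centred at $0$.

Finally, take $\phi(q)=q^{-(n+1)/2}$ or $\phi(q)=q^{-(n+2)/2}$. These functions decrease, so the right side of (4) is at least $\int_{\lambda S}\phi(1-\|x\|^2)\,dx$. With (3), this gives (5). ∎

**Lemma 4.** *Let $n\ge3$. Let $F$ be a facet of $P$, touching the inscribed ball at $p$. Let $v$ be a vertex of $F$, and let $T$ be the facet of $F$ opposite $v$. There is a smooth family of simplices $P_\varepsilon\subset P_0=P$, $\varepsilon\ge0$, whose derivatives at $0$ satisfy $\delta|P|<0$ and*
$$\delta|\partial P|\,/\,\delta|P|=(n-1)\coth r\,\langle u_p\rangle_T.\tag{6}$$
*For $P=\Sigma_s$ we have*
$$H(s)=(n-1)\coth s\,\langle u_p\rangle_T=\frac{n-1}{\sinh s}\,\langle u_o\rangle_T.\tag{7}$$

*Proof.* Let $\ell$ be the linear function that equals the hyperbolic sine of the signed distance to the hyperplane of $F$, with $\ell\ge0$ on $P$. Put $P_\varepsilon=P\cap\{\ell\ge\varepsilon u_v\}$. The facet moves inward with normal speed $u_v$. If $\eta$ is the height of $v$ over $T$, then (2) gives
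$$-\delta|P|=\int_Fu_v=\frac{\sinh\eta\,|T|}{n-1}.$$

Let $T_i$ be the facets of $F$, let $h_i$ be the heights of $p$ over them, and let $\alpha_i$ be the dihedral angles of $P$ along them. At $T_i$, the neighbouring facet recedes with speed $u_v/\sin\alpha_i$, and the boundary of $F$ recedes with signed speed $u_v\cot\alpha_i$. There is no interior term, since $F$ is totally geodesic. The two speeds add up to $u_v\cot(\alpha_i/2)$.

The right triangle with legs $r$ and $h_i$ meeting at $p$ gives $\cot(\alpha_i/2)=\coth r\,\sinh h_i$. By Green's formula on $F$,
$$-\delta|\partial P|=\coth r\int_{\partial F}u_v\,\partial_\nu u_p=\coth r\int_{\partial F}u_p\,\partial_\nu u_v=\coth r\,\sinh\eta\int_Tu_p.$$
This proves (6).

Decreasing $s$ moves each facet of $\Sigma_s$ with speed $u_p$, which is a positive multiple of $\sum_vu_v$. So (7) follows by linearity and from $u_o=\cosh s\cdot u_p$ on $F$. ∎

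## 3. Dimensions $n\ge5$

Put
$$\gamma_n=\frac{(n+2)(n+4)}{(n+1)(n+3)}<2.$$
The ratio of the second derivatives of the two profiles $q^{-(n+2)/2}$ and $q^{-(n+1)/2}$ is $\gamma_nq^{-1/2}$. Therefore
$$\phi_\gamma(q)=q^{-(n+2)/2}-\gamma q^{-(n+1)/2}\quad\text{is convex on }(0,1]\text{ for }0\le\gamma\le\gamma_n.\tag{8}$$

**Lemma 5.** *In every dimension, $I(s)/V(s)$ is increasing. For $n\ge5$ and all $s$,*
$$I(s)<\gamma_nV(s),\qquad H(s)\sinh s<n\gamma_n.$$

*Proof.* Put $R=n\tanh s$ and $w=(1-R^2\|y\|^2)^{-1/2}$. Then $I/V=\int_Sw^{n+2}\big/\int_Sw^{n+1}$, and
$$R\frac{d}{dR}\log\frac IV=(n+2)\,\mathbb E_{n+2}(w^2-1)-(n+1)\,\mathbb E_{n+1}(w^2-1),$$
where $\mathbb E_k$ is the mean over $S$ with weight $w^k$. This is positive by Chebyshev's integral inequality.

So in dimension $k\ge3$ the ratio $I/V$ is less than its ideal limit $\mu_k$. By (3) and (1),
$$\mu_k=\frac{(k+1)v_{k-1}}{k\sqrt{k^2-1}\,v_k}\le\frac{(k-1)\sqrt{k^2-1}}{k(k-2)}<\frac{k-1}{k-2}.$$
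Also $\mu_3=\sqrt2\,\pi/(3v_3)<3/2$.

We have $\mu_5\le4\sqrt{24}/15<21/16=\gamma_5$. For $n\ge6$ we have $(n-1)/(n-2)\le\gamma_n$, since this is equivalent to $n^2-3n-13\ge0$. This proves the first bound.

An $(n-2)$-face $T$ of $\Sigma_s$ lies at a distance $d$ from $o$ with $\tanh^2d<2/(n(n-1))$. By Pythagoras' theorem, $\langle u_o\rangle_T<\mu_{n-2}\cosh d$. So (7) gives
$$H(s)\sinh s<(n-1)\,\mu_{n-2}\Big(1+\frac2{(n+1)(n-2)}\Big)^{1/2}.$$

- For $n=5$, the right side is less than $2\sqrt{10}<105/16=5\gamma_5$.
- For $n=6$, it is at most $225/(8\sqrt{14})<160/21=6\gamma_6$.
- For $n\ge7$, we have $(n-1)\mu_{n-2}<n+\frac3{n-4}\le n+1$. So the right side is less than $n+1+\frac1{n-2}<n+\frac32$. Finally, $n+\frac32\le n\gamma_n$ is equivalent to $n^2-2n-9\ge0$. ∎

**Proof of Theorem 1 for $n\ge5$.** Let $P$ be nonregular with $|P|=V(s_0)$. In the notation of Lemma 3, put $z=(1-\|c\|^2)^{-1/2}\ge1$ and define $s$ by $n\tanh s=bz<1$. By (5), $r<s$ and $r<s_0$.

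Apply (4) to $\phi_\gamma$. Since $1-\|c\|^2-b^2\|y\|^2=z^{-2}(1-b^2z^2\|y\|^2)$, we obtain
$$I(P)-\gamma|P|\ge(\lambda/b)^n\big(z^2I(s)-\gamma zV(s)\big)\ge(\lambda/b)^n\big(I(s)-\gamma V(s)\big)\tag{9}$$
for $0\le\gamma\le\gamma_n$. The second inequality uses $z\ge1$, $I\ge V$ and $\gamma<2$.

*Case $s\ge s_0$.* Take $\gamma=I(s_0)/V(s_0)$. By Lemma 5, this choice is admissible and the right side of (9) is nonnegative. So $I(P)\ge I(s_0)$. Since $r<s_0$, (3) gives $|\partial P|>A(s_0)$.

*Case $s<s_0$.* Take $\gamma=\gamma_n$. As $I(s)-\gamma_nV(s)<0$ and $\lambda\le b$, (9) gives
$$I(P)\ge I(s)+\gamma_n\big(V(s_0)-V(s)\big).$$
The right side is the value of $I$ for $\Sigma_s$ with the missing volume placed on the sphere $u_o=\gamma_n$. Since $r<s$, (3) gives
$$|\partial P|>\mathscr A(s):=A(s)+\frac{n\gamma_n}{\sinh s}\big(V(s_0)-V(s)\big).$$
By Lemma 5, for $0<t\le s_0$,
$$\mathscr A'(t)=\Big(H(t)-\frac{n\gamma_n}{\sinh t}\Big)V'(t)-\frac{n\gamma_n\cosh t}{\sinh^2t}\big(V(s_0)-V(t)\big)<0.$$
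Hence $|\partial P|>\mathscr A(s_0)=A(s_0)$. ∎

## 4. Triangles and tetrahedra

For $n=4$ the function $H(s)\sinh s$ is unbounded, so Lemma 5 fails. Its replacement is Proposition 8 below.

Fix $p\in\mathbb H^2$, and let $T_a$ be the regular triangle of area $a\in(0,\pi)$ centred at $p$. We take these triangles to be nested. The next lemma is a form of Fejes Tóth's moment lemma (see [FT2]). We include a proof.

**Lemma 6.** *Let $g$ be smooth and decreasing on $[1,\infty)$. Every triangle $T$ of area $a$ satisfies $\int_Tg(u_p)\le\int_{T_a}g(u_p)$. The right side is concave in $a$.*

*Proof.* It suffices to treat $g(u)-\varepsilon u$ for $\varepsilon>0$. We rename this function $g$.

First we show that a maximizer exists. Along a maximizing sequence, $\int_Tu_p$ is bounded. A triangle of inradius $r$ consists of six right triangles with a leg $r$, each of area less than $\arctan\sinh r<r$. So $r>a/6$, and the incentres $o$ stay bounded. Then $\int_Tu_o\le e^{d(o,p)}\int_Tu_p$ is bounded, and by (3) so are the perimeters. Thus a subsequence converges.

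On a side $e$ of a maximizer, let $x$ be arclength measured from the foot of $p$, and let $h$ be the height of $p$. Moving the line of $e$ produces every normal speed $\psi$ in the span of $\cosh x$ and $\sinh x$. So there is a Lagrange multiplier $\mu$, common to all sides, with
$$\int_eG\psi\,dx=0,\qquad G(x)=g(\cosh h\cosh x)-\mu.$$

The function $G$ is even and strictly decreasing in $|x|$. It changes sign twice on $e$, since otherwise $\psi=\cosh x$ or some $\psi=\sinh(x-x^*)$ gives a contradiction. Taking $\psi=\sinh x$ now shows that $e$ is a symmetric interval $[-x_1,x_1]$. Hence all three vertices are at the same distance $R$ from $p$.

Taking $\psi=\cosh x$ and substituting $\zeta=\sinh x/\sinh x_1$ gives
$$\mu=\int_0^1g\Big(\sqrt{(1-\zeta^2)\cosh^2h+\zeta^2\cosh^2R}\Big)\,d\zeta.\tag{10}$$
This determines $h$. So the maximizer is equilateral with centre $p$.

As $a$ grows, the sides of $T_a$ move with speed proportional to $\cosh x$. So $\frac d{da}\int_{T_a}g(u_p)$ equals the right side of (10). This decreases with $a$, because $h$ and $R$ increase. ∎

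**Lemma 7.** *The function $m(a)=\langle u_p\rangle_{T_a}$ is convex. If $R$ is the circumradius of $T_a$ and $\beta=\tanh^2R$, then $am'(a)/m(a)\ge\beta/8$.*

*Proof.* Put $J=(am)'$. Let $\ell$ be the side length, $c=\cosh\ell$ and $\theta=\ell/\sinh\ell$. The angles of $T_a$ have cosine $c/(c+1)$, and its inradius has hyperbolic sine $\tanh(\ell/2)/\sqrt3$. With (2), this gives
$$am=\frac{\sqrt3}2\,\ell\tanh\frac\ell2,\qquad\frac{da}{dc}=\frac3{(c+1)\sqrt{2c+1}},\qquad J=\frac{(1+\theta)\sqrt{2c+1}}{2\sqrt3}.$$
We have $d\theta/dc=(1-c\theta)/(c^2-1)$. Also $\theta=\int_0^1(1-\omega+c\omega)^{-1}dt$, where $\omega=2t(1-t)$. Therefore
$$6\sqrt3\,\frac{dJ}{da}=1+(c^2+c+1)\frac{1-\theta}{c-1}=1+\Big(c+1+\frac1c\Big)\int_0^1\frac{c\omega}{1-\omega+c\omega}\,dt.$$
This increases with $c\ge1$, so $J$ is convex in $a$.

Since $J(0)=1$, the function $m(a)=\int_0^1J(ta)\,dt$ is convex and satisfies $m\le(1+J)/2$. Hence
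$$\frac{am'}m=\frac Jm-1\ge\frac{J-1}{J+1}.$$

In the Klein model $T_a=\sqrt\beta\,S$. Put $w=(1-\beta\|y\|^2)^{-1/2}$. The Euclidean mean of $\|y\|^2$ over $\partial S$ is $1/2$. By the inequalities of Chebyshev and Jensen,
$$J=\frac{\int_{\partial S}w^4}{\int_{\partial S}w^3}\ge\langle w\rangle_{\partial S}\ge(1-\beta/2)^{-1/2}.$$
With $x=\beta/8$ we have $(1-4x)(1+x)^2\le(1-x)^2$. So $J\ge(1+x)/(1-x)$, that is, $(J-1)/(J+1)\ge x$. ∎

**Cones.** Consider a cone in $\mathbb H^3$ of height $h$ over a triangle $T$, and put $\tau=\tanh h$. On $T$, let $\rho$ be the distance to the apex, and let $u$ be the hyperbolic cosine of the distance to the foot of the apex. Then $\cosh\rho=u\cosh h$. Polar coordinates at the apex show that the volume of the cone is $\int_Tg(\tau,u)$, where
$$g(\tau,u)=\frac{\sinh h}{\sinh^3\rho}\int_0^\rho\sinh^2t\,dt=\sinh h\int_0^1\frac{t^2\,dt}{\sqrt{1+t^2\sinh^2\rho}}.$$
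So $g$ decreases in $u$. Expanding in $\tanh^2\rho=1-u^{-2}+\tau^2u^{-2}$ gives
$$g(\tau,u)=\frac\tau u\sum_{k\ge0}\frac{(1-u^{-2}+\tau^2u^{-2})^k}{(2k+1)(2k+3)}.\tag{11}$$
This is a power series in $\tau\in[0,1]$ with nonnegative coefficients, and the sum over $k$ lies in $[\frac13,\frac12]$.

Put $C(a,\tau)=\int_{T_a}g(\tau,u_p)$. By Lemma 6, the cone has volume at most $C(|T|,\tau)$, and $C$ is concave in $a$. By (11), $C$ is strictly increasing in $\tau$.

**Theorem 1 for $n=2,3$.** These known cases now follow quickly. Let $P$ be nonregular. If $n=2$ and $|P|=V(s)$, then $r<s$ by (5) and $I(P)\ge I(s)$ by Lemma 6. So $|\partial P|>A(s)$. If $n=3$ and $|\partial P|=A(s)$, then again $r<s$. If the faces have areas $a_i$, then
$$|P|\le\sum_iC(a_i,\tanh r)<4C(A(s)/4,\tanh s)=V(s).\qquad∎$$

**Proposition 8.** *Let $F_0\subset\mathbb H^3$ be a regular tetrahedron with centre $p_0$, and let $M$ be the mean of $u_{p_0}$ over one of its faces. Let $F$ be a tetrahedron and $p\in F$. If $\langle u_p\rangle_T<M$ for all four faces $T$ of $F$, then $|F|<|F_0|$.*

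*Proof.* Let $F_0$ have face area $a_0$ and inradius $h_0$, and put $\tau_0=\tanh h_0<1/3$. Then $M=m(a_0)\cosh h_0$. Whenever $m(a)<M$, define
$$\tau(a)=\sqrt{1-m(a)^2/M^2}.$$
This function decreases, and $\tau(a_0)=\tau_0$. Write $C_0,C_a,C_\tau$ for $C$ and its partial derivatives at $(a_0,\tau_0)$. We claim that there is a constant $\sigma\le0$ such that, for all such $a$,
$$C(a,\tau(a))\le C_0+\sigma(a-a_0).\tag{12}$$

*Step 1.* Put $\tau=\tau(a)$. Since $(a-a_0)(\tau-\tau_0)\le0$,
$$\int(\mathbf 1_{T_a}-\mathbf 1_{T_{a_0}})\big(g(\tau,u)-g(\tau_0,u)\big)\le0.$$
Together with concavity in $a$, this gives
$$C(a,\tau)\le C(a_0,\tau)+C_a\,(a-a_0).$$

*Step 2.* Put $Q(\tau)=C_0+C_\tau(\tau^2-\tau_0^2)/(2\tau_0)$. We show that $C(a_0,\tau)\le Q(\tau)$ on $[0,1]$. The difference $f=C(a_0,\cdot)-Q$ satisfies $f(\tau_0)=f'(\tau_0)=0$, and $f'''\ge0$ by (11). So $f(\tau)/(\tau-\tau_0)^2$ is nondecreasing, and it suffices to check that $f(1)\le0$.

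Let $N=\int_{T_{a_0}}u^{-1}$. By (11), $C_\tau\ge C_0/\tau_0\ge N/3$. Since $\tau_0<1/3$,
$$Q(1)\ge\frac N3\cdot\frac{1+\tau_0^2}{2\tau_0}\ge\frac{5N}9>\frac N2=C(a_0,1).$$

*Step 3.* By Lemma 7, $m^2$ is convex. Hence
$$\tau(a)^2-\tau_0^2\le-2(1-\tau_0^2)\frac{m'(a_0)}{m(a_0)}(a-a_0).$$
Combined with Steps 1 and 2, this gives (12) with
$$\sigma=C_a-C_\tau\,\frac{1-\tau_0^2}{\tau_0}\,\frac{m'(a_0)}{m(a_0)}.$$

*Step 4.* Concavity gives $C_a\le C_0/a_0$, and we saw that $C_\tau\ge C_0/\tau_0$. For a face of $F_0$, Pythagoras' theorem reads $1-9\tau_0^2=(1-\tau_0^2)(1-\beta)$. So $\beta/8=\tau_0^2/(1-\tau_0^2)$, and Lemma 7 gives
$$\sigma\le\frac{C_0}{a_0}\Big(1-\frac8\beta\cdot\frac{a_0m'(a_0)}{m(a_0)}\Big)\le0.$$
This proves the claim.

Now suppose that $|F|\ge|F_0|$. Let $a_i$ be the face areas of $F$, and let $h_i$ be the heights of $p$ over the faces. Theorem 1 for $n=3$ gives $\sum a_i\ge4a_0$. Lemma 6 and the hypothesis give $m(a_i)\cosh h_i<M$, that is, $\tanh h_i<\tau(a_i)$. Decomposing $F$ into cones with apex $p$, we get
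$$|F|<\sum_iC(a_i,\tau(a_i))\le4C_0+\sigma\Big(\sum_ia_i-4a_0\Big)\le4C_0=|F_0|.$$
This is a contradiction. ∎

## 5. Dimension four

Define $W$ on $[0,5v_3)$ by $W(0)=0$ and $W(A(s))=V(s)$. It is continuous and increasing, and $W'(A(s))=1/H(s)$. Put
$$D(P)=|P|-W(|\partial P|).$$
We must show that $D(P)<0$ for every nonregular $4$-simplex $P$. Suppose instead that $D(P)\ge0$.

In the spirit of Kleiner [Kl], maximize $D$ over all simplices contained in $P$. We allow degenerate ones, with surface area defined as the sum of the five facet volumes. The maximum is attained, since $D$ is continuous in the five vertices. If the maximum is $0$, take $P^*=P$. Otherwise take any maximizer $P^*$. In both cases $P^*$ is nondegenerate and nonregular.

Let $r$ be the inradius of $P^*$ and write $|\partial P^*|=A(s)$. By (5), $r<s$. Let $F_0$ be a facet of $\Sigma_s$, and let $M$ be as in Proposition 8. By (7), $H(s)=3M\coth s$.

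Let $F$ be any facet of $P^*$, with tangency point $p$, and let $T$ be any face of $F$. The variation of Lemma 4 stays inside $P$, so
$$\delta|P^*|-\delta|\partial P^*|/H(s)\le0.$$
Dividing by $\delta|P^*|<0$ and using (6), we obtain
$$3\coth r\,\langle u_p\rangle_T\le H(s)=3M\coth s.$$
Since $r<s$, it follows that $\langle u_p\rangle_T<M$. Proposition 8 now gives $|F|<|F_0|$ for all five facets. Hence $|\partial P^*|<A(s)$, a contradiction. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For $Q\subset\mathbb S^{n-1}$, let $d_Q$ be the spherical distance to $Q$. We use the spherical lemma of [DT1], with its equality case.

**Lemma 9.** *Let $Q$ be finite with $0\in\operatorname{conv}Q$, and let $e$ be a unit vector. If $\Psi$ is continuous, nondecreasing and nonconstant on $[0,\pi/2]$, then*
$$\int_{\mathbb S^{n-1}}\Psi(d_Q)\le\int_{\mathbb S^{n-1}}\Psi(d_{\{\pm e\}}),$$
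*with equality only if $Q$ is an antipodal pair.*

*Proof.* The Voronoi cell of $q\in Q$ is star-shaped about $q$ and lies in the hemisphere centred at $q$. For $0<T<\pi/2$, the mean of $\Psi$ over $[0,T]$ with weight $\sin^{n-2}$ is strictly less than its mean over $[0,\pi/2]$. Integrating over each cell in polar coordinates gives the inequality. Equality forces every cell to be a hemisphere. ∎

Let $X$ be a convex body with $0$ in its interior, and let $\rho_{X|E}$ be the radial function of its projection to a subspace $E$. For a unit vector $u$, let $\Psi_X(u)$ be the mean of $\rho_{X|E}(u)^j$ over all $j$-dimensional subspaces $E\ni u$.

By Kubota's formula [Sc], $V_j(X)$ is a constant multiple of the mean volume of the $j$-dimensional projections of $X$. Polar coordinates in $E$ therefore give
$$V_j(X)=c_{n,j}\int_{\mathbb S^{n-1}}\Psi_X(u)\,du,\qquad c_{n,j}>0.\tag{13}$$
If $X$ is a body of revolution about a unit vector $q$, then $\Psi_X(u)$ is a continuous function of the angle $\theta$ between $u$ and $q$. Below we write $q=u\cos\theta+w\sin\theta$, with $w\perp u$ a unit vector and $\theta\in[0,\pi/2]$.

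If the inradius or circumradius of $K$ is $1$, then $K$ is a unit ball and there is nothing to prove. We exclude this case.

**(a)** Let $B(0,r)$ be the inscribed ball of $K$, and put $a=1-r$ and $b=\sqrt{1-a^2}$. There is a finite set $Q$ of contact directions with $0\in\operatorname{conv}Q$. The supporting unit ball at $rq$ is $B(-aq,1)$. So every $x\in K$ satisfies $\|x\|^2+2a\,x\cdot q\le b^2$ for all $q\in Q$. A convex combination of these inequalities gives $\|x\|\le b$. Hence
$$K\subset D_q:=B(-aq,1)\cap B(0,b)\qquad(q\in Q).$$

Write $\Psi_{D_q}(u)=\Psi(\theta)$. For $t\ge0$, we have $tu\in D_q|E$ exactly when some $z\in E^\perp$ satisfies
$$t^2+\|z\|^2\le b^2,\qquad t^2+\|z\|^2+2a\big(t\cos\theta+(z\cdot w)\sin\theta\big)\le b^2.$$
Replacing $z$ by $-z$ if necessary, we may assume $z\cdot w\le0$. Both conditions then persist as $\theta$ increases. So $\Psi$ is nondecreasing, with $\Psi(0)=r^j<b^j=\Psi(\pi/2)$. Choosing the nearest $q\in Q$ for each $u$ gives $\Psi_K\le\Psi(d_Q)$.

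The lens is $L=D_e\cap D_{-e}$. Suppose that $u\cdot e\ge0$ and $tu+z\in D_e$, with $t\ge0$ and $z\in E^\perp$. If $(tu+z)\cdot e\ge0$, this point lies in $L$. Otherwise some point $tu+\kappa z$ with $0\le\kappa<1$ lies in $e^\perp\cap B(0,b)\subset L$. In both cases $tu\in L|E$. Therefore $\Psi_L=\Psi(d_{\{\pm e\}})$.

Now (13) and Lemma 9 give $V_j(K)\le V_j(L)$. In case of equality we may take $Q=\{\pm e\}$, so $K\subset L$. Strict monotonicity of $V_j$ on convex bodies gives $K=L$.

**(b)** Let $B(0,R)$ be the circumscribed ball of $K$, and now put $b=\sqrt{1-R^2}$. There is a finite set $Q\subset\mathbb S^{n-1}$ with $RQ\subset K$ and $0\in\operatorname{conv}Q$.

Suppose $K\subset B(y,1)$. Then $\|y-Rq\|^2\le1$ for all $q\in Q$, and a convex combination gives $\|y\|\le b$. For $0\le t\le1$ it follows that
$$\|y-tRq\|^2=(1-t)\|y\|^2+t\|y-Rq\|^2-t(1-t)R^2\le b^2+t^2R^2.$$
Put $\varrho(t)=1-\sqrt{b^2+t^2R^2}$. Since $K$ is an intersection of such balls $B(y,1)$,
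$$K\supset X_q:=\bigcup_{0\le t\le1}B(tRq,\varrho(t))\qquad(q\in Q).$$
The set $X_q$ is convex because $\varrho$ is concave.

Write $x_E$ for the projection of a vector $x$ to $E$. Then
$$\rho_{X_q|E}(u)=\max_t\Big(tR\cos\theta+\sqrt{\varrho(t)^2-t^2R^2\|w_E\|^2\sin^2\theta}\Big),$$
where the maximum is over those $t\in[0,1]$ with nonnegative radicand. So $\Psi(\theta):=\Psi_{X_q}(u)$ is nonincreasing, with $\Psi(0)=R^j>(1-b)^j=\Psi(\pi/2)$. Moreover $\Psi_K\ge\Psi(d_Q)$.

Let $Z$ be the spindle with vertices $\pm Re$. By the above, $Z\supset X_e\cup X_{-e}$. Conversely, write $x\in Z$ as $\alpha e+\eta v$, with $v\perp e$ a unit vector and $\eta\ge0$. Since $Z\subset B(-bv,1)$, the segment from $-bv$ to $x$ has length at most $1$. It meets the axis at a point $tRe$ with $|t|\le1$, and $\|x-tRe\|\le\varrho(|t|)$. So $Z=X_e\cup X_{-e}$.

If $u\cdot e\ge0$ and $s,t\ge0$, then $\|su-tRe_E\|\le\|su+tRe_E\|$. Hence the projections of $Z$ and $X_e$ have the same radial function at $u$. So $\Psi_Z=\Psi(d_{\{\pm e\}})$.

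Lemma 9 applied to $-\Psi$, together with (13), gives $V_j(K)\ge V_j(Z)$. In case of equality we may take $Q=\{\pm e\}$. Then $K\supset Z$, and so $K=Z$. ∎
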